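\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\gr}{\operatorname{graph}}

\title{Random Periodic Solutions on a Cylinder\\ by Counting Points in the Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Zhao and Zheng on
random periodic solutions of a $C^1$ perfect cocycle on a cylinder. The proof
is pathwise and rests on one counting lemma. It also identifies the minimal
periods and bounds the number of the curves and their winding numbers.
\end{abstract}

\section{Introduction}

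The simplest motions on which a dynamical system can settle in the long run
are rest and periodic oscillation. For a flow $\Phi_t$, they are carried by a
point $y$ and by a closed curve $L$ with
\[
\Phi_t(y)=y,\qquad \Phi_t(L)=L\qquad\text{for all }t.
\]
Under noise, neither can be expected to stay in place. For a random dynamical
system $\gamma$ over a metric dynamical system
$(\Omega,\mathcal F,P,(\theta_t)_{t\in\R})$, one asks instead for a point and
a closed curve that move with the noise:
\[
\gamma^\omega(t)y^\omega=y^{\theta_t\omega},\qquad
\gamma^\omega(t)L^\omega=L^{\theta_t\omega}.
\]
The first relation defines a stationary solution (Arnold \cite{arnold}). The
second underlies the random periodic solutions introduced by Zhao and Zheng
\cite{zz}. For later developments see Feng and Zhao \cite{fz} and Sun and
Zheng \cite{sz}.

The main theorem of \cite{zz} concerns a compact invariant set $X^\omega$ in
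the cylinder $S^1\times\R^d$. Suppose that a Lipschitz arc of $X^\omega$ passes
through each of its points, and that the cocycle contracts the
$\R^d$-direction near $X^\omega$. Then $X^\omega$ consists of finitely many
random periodic curves, whose number, periods and winding numbers are invariant
under $\theta$. The original proof establishes Lipschitz estimates for iterated
graphs, covers $X^\omega$ by boxes, and matches the clusters of boxes at
different times by permutations. It then builds the curves from intersections
of images of the clusters.

A deterministic predecessor of this theorem is due to Sturman and Stark
\cite{ss}. J\"ager and Keller \cite{jk} extended their result to random
systems, using a random semiuniform ergodic theorem, measurable covering
numbers and random minimality. Uda \cite{uda} applied that method to random
periodic curves. These two papers start from averaged Lyapunov exponents and
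need no arcs, but they assume an ergodic base together with minimality or
connectedness. Our subject is the theorem of \cite{zz}, under its own
hypotheses.

Our proof is as follows. Take $n$ points in a fibre of $X^\omega$ and pull them
back until they are a definite distance apart. Slide them along their arcs to a
neighbouring fibre, and push them forward again. They are still $n$ distinct
points. So all fibres have the same finite cardinality, and the rest is
topology of the real line. No estimate on iterated graphs, limiting
construction or ergodic theorem is needed. One of the bounds assumed in
\cite{zz} is never used, and we obtain an estimate on the number of curves and
their winding numbers, a question raised in the introduction of \cite{zz}.

Several ingredients are known. That backward expansion in a bounded fibre
limits the number of points appears in Gelfert and Oliveira
\cite[Theorem 1]{go}. Related covering arguments are in \cite{jk} and, for
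measures, in Ruelle and Wilkinson \cite{rw}. The use of the pullback, and of
the cocycle to transport the curves, comes from \cite{zz}. Reading closed
curves from the cycles of a permutation is the usual monodromy argument, and
also occurs there. The step that shortens the proof is to use the arcs in the
remote past, where the points are well separated, and only to compare
cardinalities.

In Section 2, we recall the definition and give an example showing how the
dependence of the curves on $\omega$ has to be understood. In Section 3, we
state the hypotheses and prove the theorem.

\section{Random periodic solutions on a cylinder and an example}

Let $S^1=\R/\Z$, and let $p(s,y)=(s\bmod 1,y)$ be the covering map from
$\R\times\R^d$ to the cylinder. In \cite[Definition 2.1]{zz}, a random periodic
solution of winding number $\tau\in\N$ is a family of continuous
$\tau$-periodic functions $\varphi^\omega:\R\to\R^d$, with curves
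$L^\omega=p(\gr\varphi^\omega)$, such that
\begin{equation}\label{zzdef}
\gamma^\omega(t)L^\omega=L^{\theta_t\omega},\qquad
\gamma^\omega(T)\,p(s,\varphi^\omega(s))=p(s,\varphi^{\theta_T\omega}(s))
\qquad(s,t\in\R).
\end{equation}
Its period is the least $T>0$ for which the second relation holds almost
surely. In the theorem, $\tau$, $T$ and the number of solutions may change from
one $\theta$-orbit to another, and in \cite{zz} the curves are labelled at one
$\omega$ and then carried along its orbit. We therefore write the definition
for one orbit at a time, with a superscript $t$ in place of $\theta_t\omega$.

\begin{defi}\label{def}
Fix $\omega\in\Omega$. Let $\varphi^t:\R\to\R^d$, $t\in\R$, be continuous
functions with the same least positive integer period $\tau$, and put
$L^t=p(\gr\varphi^t)$. Suppose that $\gamma^\omega(t)L^0=L^t$ for all $t$, and
that there is a least $T>0$ such that
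\begin{equation}\label{period}
\gamma^{\theta_t\omega}(T)\,p(s,\varphi^t(s))=p(s,\varphi^{t+T}(s))
\qquad(s,t\in\R).
\end{equation}
Then $(\varphi^t)$ is a \emph{random periodic solution along $\omega$}, with
period $T$, curves $L^t$ and winding number $\tau$.
\end{defi}

When $t\mapsto\theta_t\omega$ is injective, as it is almost surely for the
Wiener shift, this is only a change of notation. Choose one $\omega$ in each
orbit and set $\varphi^{\theta_t\omega}=\varphi^t$ to obtain (\ref{zzdef}). We
will show that our periods remain minimal when (\ref{period}) is required only
for almost every $t$. They are then also minimal in the almost sure sense,
since by Fubini's theorem almost every orbit spends zero time in a given null
set.

When the noise path is periodic, curves in $X^\omega$ satisfying (\ref{zzdef})
need not exist, as the following example shows. Remark \ref{rem} will give
(\ref{zzdef}) whenever the obstruction seen in the example is absent. The
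example also shows that measurability in $\omega$, which
\cite[Definition 2.1]{zz} does not require, cannot be added to the conclusion.

Identify $\R^2$ with $\mathbb C$, and let $F_t$ be the flow of
\[
\dot y_1=\sin\pi y_1,\qquad \dot y_2=-y_2 .
\]
It is odd and fixes $\pm1$, and $\|DF_1\|\le\frac12$ near these two points.
Take $\Omega=\R^2/\Z^2$ with Lebesgue measure and
$\theta_t\omega=\omega+(t,\alpha t)$, and define
\[
\gamma^\omega(t)(s,y)=\bigl(s+t \bmod 1,\;
e^{\pi i(\omega_1+t)}F_t(e^{-\pi i\omega_1}y)\bigr).
\]
This cocycle is well defined because $F_t$ is odd. Conditions (i)--(iii) of
Section 3 hold with $Y^\omega=\{\pm e^{\pi i\omega_1}\}$,
$X^\omega=S^1\times Y^\omega$, $t_1=n_0=1$ and $\lambda=\frac12$. Along each
$\omega$, the two functions $\varphi^t\equiv\pm e^{\pi i(\omega_1+t)}$ are
random periodic solutions of period $1$ and winding number $1$.

A family of curves in $X^\omega$ satisfying (\ref{zzdef}) would have the form
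$S^1\times\{h(\omega)\}$, with
\[
|h|=1,\qquad h(\theta_t\omega)=e^{\pi it}h(\omega).
\]
For $\alpha=0$, taking $t=1$ gives $h=-h$, which is impossible. The noise has
returned to its starting point, but the two circles have been exchanged. For
$\alpha=\sqrt2$ such an $h$ exists, but it is not measurable. Otherwise all its
Fourier coefficients would vanish, since $k_1+\sqrt2\,k_2\ne\frac12$ for all
integers $k_1,k_2$.

\section{The existence theorem for random periodic solutions}

We first recall the setting of \cite{zz}. The base flow $\theta$ is not assumed
to be ergodic.

\begin{defi}
A \emph{$C^1$ perfect cocycle} on $S^1\times\R^d$ is a jointly measurable
family of $C^1$ diffeomorphisms $\gamma^\omega(t)$, $t\in\R$,
$\omega\in\Omega$, such that for every $\omega$ the map
$(t,z)\mapsto\gamma^\omega(t)z$ is continuous, $\gamma^\omega(0)={\rm id}$, and
$\gamma^\omega(t+u)=\gamma^{\theta_t\omega}(u)\circ\gamma^\omega(t)$ for all
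$t,u\in\R$.
\end{defi}

Let $\Gamma^\omega(t)$ be the lift of $\gamma^\omega(t)$ to $\R\times\R^d$ that
is continuous in $(t,z)$ and has $\Gamma^\omega(0)={\rm id}$. By uniqueness of
path lifting, $\Gamma$ is a cocycle of homeomorphisms, and it commutes with the
translation $(s,y)\mapsto(s+1,y)$.

\medskip
\noindent{\bf Condition (i)} {\it There are $t_1>0$ and a random compact set
$Y^\omega\subset\R^d$ such that every point of $S^1\times Y^\omega$ makes one
full turn in time $t_1$:
\[
\Gamma^\omega(t_1)(s,y)\in\{s+1\}\times Y^{\theta_{t_1}\omega}
\qquad(s\in\R,\ y\in Y^\omega).
\]
There are compact sets $X^\omega\subset S^1\times Y^\omega$ that project onto
$S^1$, have diameter less than a constant $b$ in the $y$-direction, and satisfy
$\gamma^\omega(t)X^\omega=X^{\theta_t\omega}$ for all $t\in\R$.}
\medskip

Write $\widetilde X^\omega=p^{-1}X^\omega$, and let
$X^\omega_s=\{y:(s,y)\in\widetilde X^\omega\}$ be the fibre over $s\in\R$. Let
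$g^\omega(s,y)$ be the $\R^d$-component of $\Gamma^\omega(t_1)(s,y)$, and put
\[
g^{(n),\omega}(s,\cdot)=
g^{\theta_{(n-1)t_1}\omega}(s,\cdot)\circ\dots\circ g^\omega(s,\cdot).
\]

\noindent{\bf Condition (ii)} {\it There are constants $\delta,K>0$ such that,
whenever $y\in X_s^\omega$, some $K$-Lipschitz function $f$ satisfies $f(s)=y$
and $f(s')\in X^\omega_{s'}$ for $|s'-s|\le\delta$.}

\medskip
\noindent{\bf Condition (iii)} {\it There are $\lambda\in(0,1)$,
$\varepsilon>0$ and $n_0\in\N$ such that, for almost every $\omega$,
\begin{equation}\label{deriv}
\|D_yg^{(n_0),\omega}(s,y)\|\le\lambda
\quad\text{whenever }\operatorname{dist}(y,X_s^\omega)\le\varepsilon .
\end{equation}}

Condition (iii) in \cite{zz} also asks for a uniform bound on
$\partial_sg^{(n_0),\omega}$, which we do not need. The following is
\cite[Theorem 3.2]{zz}, with the bound (\ref{bound}) added.

\begin{thm}\label{main}
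Assume Conditions (i), (ii) and (iii). For every $\omega$ in a
$\theta$-invariant set $\Omega_0$ of full measure, the following hold.
\begin{enumerate}
\item[(a)] The set $X^\omega$ is the union of $r^\omega\ge1$ disjoint simple
closed curves $L_i^\omega=p(\gr\varphi_i^\omega)$. The functions
$\varphi_i^\omega$ are $K$-Lipschitz, and their least positive integer periods
$\tau_1^\omega\le\dots\le\tau^\omega_{r^\omega}$ satisfy
\begin{equation}\label{bound}
\tau_1^\omega+\dots+\tau_{r^\omega}^\omega\le N:=(1+2b/\varepsilon)^d .
\end{equation}
\item[(b)] Each $L_i^\omega$ is the curve at time $0$ of a random periodic
solution along $\omega$, with winding number $\tau_i^\omega$ and period
$t_i^{*\omega}=\tau_i^\omega t_1$.
\item[(c)] For every $t\in\R$, the map $\gamma^\omega(t)$ carries the curves of
$X^\omega$ onto those of $X^{\theta_t\omega}$, and
\[
r^{\theta_t\omega}=r^\omega,\qquad
\tau_i^{\theta_t\omega}=\tau_i^\omega,\qquad
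t_i^{*\theta_t\omega}=t_i^{*\omega}\qquad(1\le i\le r^\omega).
\]
\end{enumerate}
\end{thm}

Two lemmas prepare the proof. Put $\vartheta=\theta_{n_0t_1}$, and let
$\Omega_1$ be the set of $\omega$ such that (\ref{deriv}) holds at
$\vartheta^{-m}\omega$ for all $m\ge1$. It has full measure, because
$\vartheta$ preserves $P$. We take
$\Omega_0=\bigcup_{t\in\R}\theta_t\Omega_1$.

By Condition (i), $\gamma^\omega(n_0t_1)$ maps $X^\omega$ bijectively onto
$X^{\vartheta\omega}$ without changing the $S^1$-coordinate. Hence
$G_s^\omega=g^{(n_0),\omega}(s,\cdot)$ restricts to a bijection
$X_s^\omega\to X_s^{\vartheta\omega}$. If (\ref{deriv}) holds at $\omega$, the
mean value inequality on the segment $[y,y']$ gives
\begin{equation}\label{contract}
|G_s^\omega(y)-G_s^\omega(y')|\le\lambda|y-y'|
\qquad(y,y'\in X_s^\omega,\ |y-y'|\le\varepsilon).
\end{equation}

\begin{lem}\label{count}
For $\omega\in\Omega_1$, the cardinality of $X_s^\omega$ is at most $N$ and
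does not depend on $s$.
\end{lem}

\begin{proof}
Let $y_1,\dots,y_n$ be distinct points of $X_s^\omega$. Choose $m\ge1$ with
$\lambda^m\varepsilon<|y_j-y_k|$ for all $j\ne k$. Let
$z_j\in X_s^{\vartheta^{-m}\omega}$ be the preimage of $y_j$ under
$G_s^{\vartheta^{-1}\omega}\circ\dots\circ G_s^{\vartheta^{-m}\omega}$. Then
\begin{equation}\label{sep}
|z_j-z_k|>\varepsilon\qquad(j\ne k),
\end{equation}
since otherwise $m$ applications of (\ref{contract}) would give
$|y_j-y_k|\le\lambda^m\varepsilon$. The balls of radius $\varepsilon/2$ about
the $z_j$ are therefore disjoint, and they lie in the ball of radius
$b+\varepsilon/2$ about $z_1$. Comparing volumes gives $n\le N$.

Now let $|s'-s|\le\min\{\delta,\varepsilon/(2K)\}$. By Condition (ii), each
$z_j$ is within $\varepsilon/2$ of a point of
$X_{s'}^{\vartheta^{-m}\omega}$. These $n$ points are distinct by (\ref{sep}),
so their images are $n$ distinct points of $X^\omega_{s'}$. Thus
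$\#X_{s'}^\omega\ge\#X_s^\omega$, and exchanging $s$ and $s'$ gives equality.
The cardinality is locally constant on $\R$, hence constant.
\end{proof}

Call a continuous function $\varphi:\R\to\R^d$ a \emph{strand} of $X^\omega$ if
its graph lies in $\widetilde X^\omega$. For every $\omega$, each point of
$\widetilde X^\omega$ lies on a $K$-Lipschitz strand. Indeed, take the arc given
by Condition (ii), prolong it at both ends by further such arcs, and repeat.

\begin{lem}\label{strands}
For $\omega\in\Omega_0$, there are at most $N$ strands of $X^\omega$, and their
graphs are the connected components of $\widetilde X^\omega$. In particular,
distinct strands never meet, and every strand is $K$-Lipschitz.
\end{lem}

\begin{proof}
First let $\omega\in\Omega_1$, and let $n\le N$ be the common cardinality of
the fibres. Fix $s$, and take strands $f_1,\dots,f_n$ through the $n$ points of
$X_s^\omega$. Their values stay distinct on an open interval $J\ni s$, so they
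fill every fibre over $J$. Since $J$ is connected, any strand coincides on $J$
with one of the $f_j$. It follows that the set where two strands agree is open.
It is also closed, so distinct strands never meet. There are thus exactly $n$
strands. Their graphs are closed, connected and disjoint, and they cover
$\widetilde X^\omega$, so they are its components.

Next consider $\theta_t\omega$ with $\omega\in\Omega_1$. The set
$\widetilde X^{\theta_t\omega}=\Gamma^\omega(t)\widetilde X^\omega$ has $n$
components, each homeomorphic to $\R$. The graph of a strand is a closed subset
of one of them, and is itself homeomorphic to $\R$. The only closed subset of
$\R$ homeomorphic to $\R$ is the whole line, so the graph is the whole
component. Every component arises in this way, since every point lies on a
strand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The shift $\sigma\varphi=\varphi(\cdot+1)$ permutes the finite nonempty set
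of strands of $X^\omega$. Let $r^\omega$ be the number of its cycles, let
$\tau_1^\omega\le\dots\le\tau_{r^\omega}^\omega$ be their lengths, and choose
$\varphi_i^\omega$ in the $i$th cycle. Then $\tau_i^\omega$ is the least
positive integer period of $\varphi_i^\omega$, and (\ref{bound}) holds. Since
distinct strands never meet, any strands $\varphi,\psi$ satisfy
\begin{equation}\label{embed}
p(s,\varphi(s))=p(s',\psi(s'))
\iff s'-s\in\Z\ \text{ and }\ \varphi=\sigma^{s'-s}\psi .
\end{equation}
So the strands of one cycle project to the same simple closed curve, and
different cycles give disjoint curves. These curves cover $X^\omega$.

(c) The homeomorphism $\Gamma^\omega(t)$ maps the components of
$\widetilde X^\omega$ onto those of $\widetilde X^{\theta_t\omega}$. By Lemma
\ref{strands}, the formula
\[
\gr\varphi^t=\Gamma^\omega(t)\gr\varphi
\]
therefore defines a bijection $\varphi\mapsto\varphi^t$ from the strands of
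$X^\omega$ to those of $X^{\theta_t\omega}$. It commutes with $\sigma$, because
$\Gamma^\omega(t)$ commutes with the unit translation. Hence it maps cycles to
cycles of the same length. With $t_i^{*\omega}=\tau_i^\omega t_1$, this proves
(c).

(b) Let $\varphi=\varphi_i^\omega$ and $\tau=\tau_i^\omega$. All the
$\varphi^t$ have least positive integer period $\tau$, and their curves satisfy
$\gamma^\omega(t)L^0=L^t$. By the cocycle property,
$\Gamma^{\theta_t\omega}(T)$ maps $\gr\varphi^t$ onto $\gr\varphi^{t+T}$. For
$T=\tau t_1$ it adds $\tau$ to the first coordinate there, by Condition (i). So
\begin{equation}\label{turn}
\Gamma^{\theta_t\omega}(T)(s,\varphi^t(s))
=(s+\tau,\varphi^{t+T}(s+\tau))=(s+\tau,\varphi^{t+T}(s)),
\end{equation}
and applying $p$ gives (\ref{period}).

It remains to show that this period is minimal. Write
$\Gamma^\omega(t)(0,\varphi(0))=(a(t),\varphi^t(a(t)))$. The function $a$ is
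continuous and $a(t+t_1)=a(t)+1$, so $a(t)-t/t_1$ is bounded. Suppose that some
$T>0$ satisfies (\ref{period}) for all $s$ and almost every $t$. Taking
$s=a(t)$ and using (\ref{embed}) at $\theta_{t+T}\omega$, we get
$a(t+T)-a(t)\in\tau\Z$ for almost every $t$. By continuity, this difference is
a constant $k\in\tau\Z$. Then $a(jT)-jT/t_1=j(k-T/t_1)$ is bounded in $j\in\N$,
so $T=kt_1\ge\tau t_1$.
\end{proof}

\begin{rem}\label{rem}
We return to the form (\ref{zzdef}) on orbits for which
$t\mapsto\theta_t\omega$ is not injective. If $\theta_t\omega=\omega$ for all
$t$, then each trajectory of $\Gamma$ in $\widetilde X^\omega$ stays in one
component. So $\varphi^t=\varphi$, and nothing changes. In general, for a curve
$L=L_i^\omega$ to belong to a family satisfying (\ref{zzdef}) on the orbit of
$\omega$, it is clearly necessary that
\[
\gamma^\omega(u)L=L\quad\text{whenever }\theta_u\omega=\omega .
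\]

This is also sufficient. It makes $L^{\theta_t\omega}=\gamma^\omega(t)L$ well
defined, and we have to choose, for each $\eta$ in the orbit, one of the $\tau$
strands $\varphi^\eta$ over $L^\eta$. As in (\ref{turn}), a multiple $T$ of
$\tau t_1$ satisfies (\ref{zzdef}) provided that $\Gamma^\eta(T)$ always takes
$\varphi^\eta$ to $\varphi^{\theta_T\eta}$. If
$\theta_{m\tau t_1}\omega\ne\omega$ for all $m\ge1$, take $T=\tau t_1$, choose
a strand at one point of each $\theta_T$-orbit, and transport it. If
$\theta_{m\tau t_1}\omega=\omega$ for some $m\ge1$, then
$\Gamma^\eta(m\tau t_1)$ permutes the $\tau$ strands over $L^\eta$, so any
choice works with $T=\tau!\,m\tau t_1$. Finally, the last paragraph of the
proof, with $\Z$ in place of $\tau\Z$, shows that every $T$ satisfying
(\ref{zzdef}) along the orbit lies in $t_1\Z$. So there is a least period, and
it depends only on the orbit and the chosen family.
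\end{rem}

\end{document}
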